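\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{\bf A sharp spectral form of the DDVV inequality and its equality case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the DDVV inequality for real symmetric matrices whose Gram matrix has prescribed eigenvalues $x_1\geq\dots\geq x_m$. When $x_2+\dots+x_m\geq 6x_2$, we find the optimal bound independent of the matrix size, and all cases of equality. For $m\geq7$ orthonormal matrices the bound is $(m^2+m+2)/2$, in place of $m^2$. For the remaining spectra we prove the same bound up to an error $4x_2^2$. We also add remainder terms with optimal constants to the DDVV inequality.
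\end{abstract}

\section{Introduction}

Consider a submanifold $M^n$ of a real space form $N^{n+m}(c)$, with normalized scalar curvature $\rho$, normalized normal scalar curvature $\rho^\perp$ and mean curvature vector $H$. For an orthonormal normal basis $\{\xi_r\}$ at a point, let $B_r=A_{\xi_r}-\langle H,\xi_r\rangle I$ be the trace-free shape operators. For any family $B=(B_1,\dots,B_m)$ of real symmetric $n\times n$ matrices, put
\[
F=F(B):=\sum_{r,s=1}^m\|[B_r,B_s]\|^2,\qquad S:=\sum_{r=1}^m\|B_r\|^2,
\]
where $\|\cdot\|$ is the Frobenius norm. The Gauss and Ricci equations give (see [DFV])
\begin{equation}\label{geo}
n(n-1)(|H|^2+c-\rho)=S,\qquad n(n-1)\rho^\perp=\sqrt F .
\end{equation}
The inequality $\rho+\rho^\perp\leq|H|^2+c$ was conjectured in [DDVV]. It was proved independently by Ge and Tang [GT] and by Lu [Lu], who showed that every such family satisfies
\begin{equation}\label{ddvv}
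F\leq S^2 .
\end{equation}
Ge and Tang also showed that equality forces the $B_r$ to span a space of dimension at most two. It is therefore natural to ask how large $F$ can be when many directions contribute to $S$.

Let $G=(\langle B_r,B_s\rangle)$ be the Gram matrix, and let $x_1\geq\dots\geq x_m$ be its eigenvalues. We call two families \emph{equivalent} if they differ by a simultaneous orthogonal conjugation and a \emph{rotation} $B_r\mapsto\sum_sR_{sr}B_s$, $R\in O(m)$. Equivalent families have the same $F$ and the same $x_r$. Since $F=0$ when $x_2=0$, we always assume $x_2>0$. Put
\[
\sigma:=x_2+\dots+x_m,\qquad \tau:=x_3+\dots+x_m .
\]
Let $\mu$ be the unique number larger than $x_2$ with
\begin{equation}\label{mu}
\sum_{r=2}^m\frac{x_r}{\mu-x_r}=1,
\end{equation}
so that $\sigma<\mu\leq\sigma+x_2$, and define
\[
\Phi(x):=2x_1\mu+\sum_{2\leq r<s\leq m}x_rx_s .
\]

\noindent{\bf Example.} Suppose that exactly $d$ of the $x_r$ are positive and that $n\geq d$. Let $\lambda\in\mathbb R^d$ be the unit vector with $\lambda_1>0$ and $\lambda_r=-\lambda_1x_r/(\mu-x_r)$ for $2\leq r\leq d$. The \emph{star} with spectrum $x$ is the family
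\[
B_1=\sqrt{x_1}\,\diag(\lambda_1,\dots,\lambda_d,0,\dots,0),\qquad
B_r=\sqrt{\frac{x_r}2}\,(E_{1r}+E_{r1})\quad(2\leq r\leq d),
\]
with $B_r=0$ for $r>d$. These matrices are trace-free and mutually orthogonal. We have $\|[B_r,B_s]\|^2=x_rx_s/2$ for $2\leq r<s$, and \eqref{mu} gives $\sum_{r=2}^dx_r(\lambda_1-\lambda_r)^2=\mu$. Hence $F=\Phi(x)$.

\medskip
Our main result says that stars are the extremal families as soon as $\sigma$ is large compared with $x_2$.

\begin{thm}\label{main}
Let $B_1,\dots,B_m$ be real symmetric $n\times n$ matrices with $x_2+\dots+x_m\geq6x_2>0$. Then
\begin{equation}\label{sharp}
\sum_{r,s=1}^m\|[B_r,B_s]\|^2\leq 2x_1\mu+\sum_{2\leq r<s\leq m}x_rx_s .
\end{equation}
Equality holds if and only if the family is equivalent to the star with spectrum $x$.
\end{thm}

In particular the constant in \eqref{ddvv} drops to $1/2$ in the limit $x_1/S\to0$.

\begin{cor}\label{flat}
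{\rm (1)} If $B_1,\dots,B_m$ are orthonormal and $m\geq7$, then
\[
F\leq\Phi_m:=\frac{m^2+m+2}{2},
\]
with equality exactly for the families equivalent to a star.

{\rm (2)} If $x_1\leq S/7$, then $F\leq\frac12S^2+x_1S$. Neither coefficient can be decreased.
\end{cor}

The next theorem has no hypothesis on the spectrum.

\begin{thm}\label{all}
Every family of real symmetric matrices satisfies
\begin{equation}\label{univ}
F\leq4x_1x_2+(2x_1+x_2)\tau+\sum_{3\leq r<s\leq m}x_rx_s+x_2\min\{\tau,2x_2\}
\end{equation}
and $F\leq\Phi(x)+4x_2^2$. In particular,
\begin{equation}\label{rem}
F\leq S^2-(x_1-x_2)^2-\tfrac12(x_3+\dots+x_m)^2,
\end{equation}
and neither of the constants $1$ and $\frac12$ in the last two terms can be increased.
\end{thm}

For submanifolds we obtain the following.

\begin{cor}\label{geom}
Let $x_1\geq\dots\geq x_m$ be the eigenvalues of the Gram matrix of the trace-free shape operators at a point of $M^n\subset N^{n+m}(c)$.

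{\rm (1)} If $x_1\leq\theta(x_1+\dots+x_m)$ with $0<\theta\leq1/7$, then
\[
\rho+\sqrt{\frac{2}{1+2\theta}}\;\rho^\perp\leq|H|^2+c .
\]

{\rm (2)} If there are exactly $d\geq7$ positive eigenvalues and they are equal, then
\[
\rho+\sqrt{\frac{2d^2}{d^2+d+2}}\;\rho^\perp\leq|H|^2+c .
\]
Equality holds if and only if, in suitable orthonormal bases, the matrices $A_{\xi_r}-\langle H,\xi_r\rangle I$ form a star.
\end{cor}

\noindent{\bf Remark.} We expect \eqref{sharp} to hold for every spectrum. It holds for $\sigma=x_2$ by Lemma \ref{row}, but we have not been able to prove it for $x_2<\sigma<6x_2$. For $m=3,4,5,6$ orthonormal matrices we get the bounds $8,13,18,24$, while stars give $7,11,16,22$. Also, the bound \eqref{sharp} does not involve $n$, and it is attained only when $n$ is at least the rank of $G$.

\medskip
We now compare with earlier work; the survey [GLTZ] covers the versions of \eqref{ddvv} for other classes of matrices. The closest results concern mutually orthogonal matrices with $\|B_r\|^2=x_r$. Lu [Lu, Lemma 2] proved $\sum_r\|[B_1,B_r]\|^2\leq x_1(\sigma+x_2)$, and [GT, Lemma 2.3] is an estimate of the same kind. Stars with $x_2=\dots=x_d$ already occur as equality cases of Lu's inequality. Liu and Yang [LY] showed that $\sigma$ can be replaced in it by $x_2+\dots+x_{\min\{m,n\}}$. Lei [Le, Lemma 4.3] refined the inequality of Li and Li [LL] to
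\[
F+\sum_rx_r^2\leq\tfrac32S^2-\tfrac12(S-2x_2)^2 .
\]
For $m\leq n$ orthonormal matrices, none of these gives a bound for $F$ below $m^2$.

Our proof uses the largest eigenvalue $p$ of $\sum_rB_r^2$. If $p$ is small, a symmetrization argument gives a bound below $\Phi(x)$. If $p$ is large, we split the matrices along the corresponding eigenvector, compare the result with a star, and control the remaining blocks by \eqref{ddvv}.

\section{Notations and preliminary lemmas}

For a symmetric matrix $X$ we write $e(X):=\frac12\big((\Tr X)^2-\|X\|^2\big)$, the second elementary symmetric function of its eigenvalues. Inequalities between symmetric matrices are meant in the semidefinite order. The matrix $P:=\sum_rB_r^2$ is invariant under rotations and has trace $S$. Its largest eigenvalue is denoted by $p$.

The first lemma sharpens Lu's inequality. It starts as in [Lu] and [LY], and ends with the Perron--Frobenius comparison familiar from graph Laplacians.

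\begin{lem}\label{row}
Let $A,B_2,\dots,B_m$ be symmetric, and let $x_2\geq\dots\geq x_m$ be the eigenvalues of the Gram matrix of $B_2,\dots,B_m$, with $x_2>0$. Then
\[
\sum_{r=2}^m\|[A,B_r]\|^2\leq\mu\|A\|^2\leq(\sigma+x_2)\|A\|^2 .
\]
\end{lem}

\begin{proof}
We may assume that $A=\diag(\lambda)$ with $|\lambda|=1$, and that the $B_r$ are orthogonal and nonzero with $\|B_r\|^2=x_r$. The quadratic form $X\mapsto\|[A,X]\|^2$ on symmetric matrices has the eigenvalues $(\lambda_i-\lambda_j)^2$, $i\leq j$. By von Neumann's trace inequality, the left side is at most $\sum_rx_r\langle\lambda,u_r\rangle^2$, where each $u_r$ is either $0$ or of the form $e_i-e_j$, and no pair $\{i,j\}$ is used twice.

This sum is at most the largest eigenvalue of $(\sqrt{x_rx_s}\,\langle u_r,u_s\rangle)$. Since $|\langle u_r,u_s\rangle|\leq1+\delta_{rs}$, it is at most the largest eigenvalue of the positive matrix $(\sqrt{x_rx_s}\,(1+\delta_{rs}))$. By \eqref{mu}, this matrix has the positive eigenvector $(\sqrt{x_r}/(\mu-x_r))$ with eigenvalue $\mu$.
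\end{proof}

\begin{lem}\label{far}
{\rm (1)} If $p\leq\frac38S$, then $F\leq\|G\|^2+\frac7{16}S^2$.

{\rm (2)} If $p\geq\frac13S$, then $F\leq\|G\|^2+\frac43pS-\frac13p^2$.
\end{lem}

\begin{proof}
Let $T_{ijkl}=\sum_r(B_r)_{ij}(B_r)_{kl}$, and let $\Sigma_{ijkl}=\frac13(T_{ijkl}+T_{ikjl}+T_{iljk})$ be its symmetrization. Then
\[
3\|\Sigma\|^2=\|G\|^2+2\sum_{r,s}\Tr(B_rB_s)^2,\qquad F=2\|P\|^2-2\sum_{r,s}\Tr(B_rB_s)^2,
\]
so $F=\|G\|^2+2\|P\|^2-3\|\Sigma\|^2$.

Take $q\geq p$, and put $U=P/q$, $z=S/q$ and $\nu=\|U\|^2$. Then $0\leq U\leq I$ and $\nu\leq z$. The symmetrization $\Omega$ of $U\otimes U$ satisfies
\[
3\|\Omega\|^2=\nu^2+2\Tr U^4\leq\nu(\nu+2).
\]
Summing $\Tr\big((I-U)B_r\big)^2\geq0$ over $r$ gives $\sum_r\Tr(UB_r)^2\geq q(2\nu-z)$. Hence
\[
3\langle\Sigma,\Omega\rangle=\sum_r\big(\langle B_r,U\rangle^2+2\Tr(UB_r)^2\big)\geq2q(2\nu-z).
\]
Expanding $\|\Sigma-\theta q\Omega\|^2\geq0$, we obtain for every $\theta\geq0$
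\begin{equation}\label{cert}
F\leq\|G\|^2+q^2\big[2\nu-4\theta(2\nu-z)+\theta^2\nu(\nu+2)\big].
\end{equation}

For (1), take $q=\frac38S$, so that $\nu\leq z=\frac83$. We must make the bracket at most $\frac{28}9$. If $\nu\leq\frac43$, take $\theta=0$. Otherwise take $\theta=2(2\nu-z)/(\nu(\nu+2))$. The bracket is then
\[
2\nu-\frac{16(3\nu-4)^2}{9\nu(\nu+2)}=\frac{28}9-\frac{2(\nu-2)^2(32-9\nu)}{9\nu(\nu+2)}\leq\frac{28}9 .
\]

For (2), take $q=p$ and $\theta=\frac13$. Then $1\leq\nu\leq z\leq3$, and the bracket equals $\frac43z+\frac19(\nu^2-4\nu)\leq\frac43z-\frac13$.
\end{proof}

For the rest of this section we assume $x_1=1$, so that $0\leq G\leq I$. After a conjugation and a rotation we have $Pe_1=pe_1$ and
\begin{equation}\label{block}
B_r=\begin{pmatrix}a_r&b_r^t\\ b_r&C_r\end{pmatrix},\qquad a_1=a\geq0,\quad a_2=\dots=a_m=0 .
\end{equation}
Put
\[
K=(2\langle b_r,b_s\rangle),\qquad L=(a_ra_s+\langle C_r,C_s\rangle),\qquad W=2\sum_rb_rb_r^t .
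\]
These matrices are positive semidefinite, and $G=K+L$. The matrices $W$ and $K$ have the same nonzero eigenvalues, so $W\leq I$. Let $Y$ be the Gram matrix of $C_2,\dots,C_m$, and set
\[
\alpha=a^2,\quad\beta=\|C_1\|^2,\quad\varepsilon=1-\alpha-\beta,\quad\kappa=\Tr K,\quad y=\Tr Y .
\]
Since $G_{11}\leq1$, we have $\varepsilon\geq K_{11}\geq0$. Moreover
\begin{equation}\label{rel}
2p=2\alpha+\kappa,\qquad\kappa+y=S-1+\varepsilon,\qquad y+2\beta+\varepsilon=S+1-2p .
\end{equation}

\begin{lem}\label{split}
With $C=(C_1,\dots,C_m)$, we have
\[
F(B)\leq F(C)+e(K)+2\sum_r\Tr W(a_rI-C_r)^2+2\langle K,L\rangle-6\alpha K_{11}.
\]
\end{lem}

\begin{proof}
Block multiplication gives
\[
\|[B_r,B_s]\|^2=2\big|(a_sI-C_s)b_r-(a_rI-C_r)b_s\big|^2+\big\|b_rb_s^t-b_sb_r^t+[C_r,C_s]\big\|^2 .
\]
Put $v=\sum_ra_rb_r$, $w=\sum_rC_rb_r$ and $Z=\sum_{r,s}\langle C_sb_r,C_rb_s\rangle$. Summed over $r$ and $s$, the first term gives
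\[
2\sum_r\Tr W(a_rI-C_r)^2-4|v|^2+8\langle v,w\rangle-4Z,
\]
and the second gives $e(K)+F(C)+4|w|^2-4Z$. The condition $Pe_1=pe_1$ means $w=-v$, and $2|v|^2=\alpha K_{11}$. Therefore
\[
F(B)=F(C)+e(K)+2\sum_r\Tr W(a_rI-C_r)^2-4\alpha K_{11}-8Z .
\]
The tensor $\omega_{ijk}=\sum_r(b_r)_i(C_r)_{jk}$ is symmetric in $j,k$. It satisfies $Z=\sum\omega_{ijk}\omega_{jik}$ and $2\|\omega\|^2=\langle K,L\rangle-\alpha K_{11}$. Since
\[
0\leq\sum_{i,j,k}(\omega_{ijk}+\omega_{jki}+\omega_{kij})^2=3\|\omega\|^2+6Z,
\]
we get $-8Z\leq2\langle K,L\rangle-2\alpha K_{11}$, and the lemma follows.
\end{proof}

The last lemma is needed only for Theorem \ref{all}.

\begin{lem}\label{small}
If $B_1,\dots,B_m$ are orthonormal and $3\leq m\leq6$, then $F\leq\Phi_m+\min\{m-2,2\}$.
\end{lem}

\begin{proof}
Let $p_0=\frac75$ if $m=3$, and $p_0=\frac13(m+1)$ otherwise. If $p\leq m/3$, Lemma \ref{far}(1) gives
\[
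F\leq m+\tfrac7{16}m^2=\Phi_m-\tfrac1{16}(m-4)^2.
\]
If $m/3\leq p\leq p_0$, Lemma \ref{far}(2) gives $F\leq m+\frac43mp_0-\frac13p_0^2$. For $m=3,4,5,6$ this number is $\frac{596}{75},\frac{323}{27},17,\frac{617}{27}$, hence at most $\Phi_m+1$.

Now let $p>p_0$. Since $K=I-L$, we have $K_{11}=\varepsilon$ and
\[
u:=\langle K,L\rangle=\kappa-\|K\|^2=\Tr L-\|L\|^2\leq\varepsilon+y-\frac{y^2}{m-1}.
\]
Apply \eqref{ddvv} to $C$ in Lemma \ref{split}, and use $W\leq I$ and $\|W\|=\|K\|$. This yields
\[
F\leq(\beta+y)^2+e(K)+2\alpha\kappa+4a\sqrt\beta\,\|K\|+2(\beta+y)+2u-6\alpha\varepsilon .
\]
For $\theta\in\{0,1\}$ we have $4a\sqrt\beta\,\|K\|\leq(2-\theta)\alpha+2(1+\theta)\beta\|K\|^2$. Substituting $\|K\|^2=\kappa-u$ and $\alpha+\beta=1-\varepsilon$, we get
\begin{align*}
F\leq{}&(\beta+y)^2+\tfrac12\kappa^2+\big(\tfrac32-2\varepsilon+2\theta\beta\big)\kappa+\big(\tfrac52-2\beta-2\theta\beta\big)u\\
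&+2+2y-2\varepsilon-\theta(1-\beta-\varepsilon)-6\alpha\varepsilon .
\end{align*}
We shall take $\theta=1$ only when $\beta<\frac35$, so the coefficient of $u$ is positive. Insert the bound for $u$ and $\kappa=m-1-y+\varepsilon$. With $\gamma_m=\frac32-\frac5{2(m-1)}$ and
\[
g=\beta^2+y\Big(4-m+\gamma_my+\frac{2\beta y}{m-1}\Big),
\]
the result is
\begin{equation}\label{sm}
F-\Phi_m\leq g+\theta\Big[\beta\Big(2m-1-4y+\frac{2y^2}{m-1}\Big)-1\Big]+\varepsilon(2+\theta-2p-4\alpha).
\end{equation}
Since $2p>\frac{14}5$, the last term is nonpositive if $\theta=0$ or $\alpha\geq\frac1{20}$.

Let $m=4,5,6$, and take $\theta=0$. By \eqref{rel}, $y+2\beta\leq\frac13(m+1)$. Also $y/(m-1)\leq\gamma_m$. Hence $g\leq\beta+y\big(4-m+\frac13(m+1)\gamma_m\big)$. In the three cases the right side is
\[
\beta+\tfrac{10}9y\leq\tfrac{50}{27},\qquad\beta+\tfrac34y\leq\tfrac32,\qquad\beta+\tfrac13y\leq\tfrac76 .
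\]

Let $m=3$. Then $y+2\beta+\varepsilon<\frac65$ and $g=y+\frac14y^2+\beta(\beta+y^2)$. If $y\leq\frac12$, then $\beta+y^2\leq\frac35$, and $\theta=0$ gives
\[
F-\Phi_3\leq\tfrac12+\tfrac1{16}+\tfrac9{25}<1.
\]
If $y>\frac12$, then $\beta<\frac7{20}$ and $\alpha>\frac3{10}$, and $\theta=1$ gives
\[
F-\Phi_3\leq y+\tfrac14y^2-1+\beta\big(\beta+3+2(y-1)^2\big)\leq y+\tfrac14y^2-1+4\beta\leq\tfrac75-y+\tfrac14y^2<1 .
\]
This completes the proof.
\end{proof}

\section{Proof of the main results}

We first reduce to the case $x_1=x_2=1$. After rotating and scaling, the $B_r$ are orthogonal, $\|B_r\|^2=x_r$ and $x_2=1$. Write $B_1=\sqrt{x_1}A$. By Lemma \ref{row},
\begin{equation}\label{red}
\begin{split}
F(B)&=F(A,B_2,\dots,B_m)+2(x_1-1)\sum_{r\geq2}\|[A,B_r]\|^2\\
&\leq F(A,B_2,\dots,B_m)+2(x_1-1)\mu .
\end{split}
\end{equation}
The function $\Phi$ is affine in $x_1$ with slope $2\mu$. The right side of \eqref{univ} is affine in $x_1$ with slope $2(\sigma+x_2)\geq2\mu$. So it suffices to prove the upper bounds of Theorems \ref{main} and \ref{all} when $x_1=x_2=1$. In that case
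\begin{equation}\label{phi}
\Phi=e(G)-(S-1)+2\mu,\qquad\mu>S-1 .
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Assume $x_1=x_2=1$. Then $S\geq7$ and $\mu>6$.

Suppose first that $p\leq\frac38S$. By \eqref{mu},
\[
S-\mu=\sum_{r\geq2}\frac{x_r(1-x_r)}{\mu-x_r}\leq\frac{S-\|G\|^2}{5}.
\]
Lemma \ref{far}(1) and \eqref{phi} then give
\[
\Phi-F\geq\tfrac1{16}(S-4)^2+\tfrac32\big(S-\|G\|^2\big)-2(S-\mu)>0 .
\]

Suppose from now on that $p>\frac38S$, and bring the family into the form \eqref{block}. By \eqref{rel},
\begin{equation}\label{ybound}
y<\tfrac14S+1\leq\tfrac{11}{24}(S-1).
\end{equation}
Put $P'=\sum_{r\geq2}C_r^2$ and $\Gamma(X)=\sum_{r\geq2}\|[X,C_r]\|^2$. We proceed in four steps.

\medskip
\noindent\underline{Step 1}: \emph{comparison with $e(G)$.} Write
\[
L=\begin{pmatrix}1-\varepsilon&\eta^t\\ \eta&Y\end{pmatrix},\qquad
K=\begin{pmatrix}K_{11}&(\zeta-\eta)^t\\ \zeta-\eta&K'\end{pmatrix}.
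\]
Then
\[
e(G)=e(K)+e(Y)+\kappa y+(1-\varepsilon)(\kappa+y)-|\eta|^2-\langle K,L\rangle,
\]
and $(1-\varepsilon)(\kappa+y)=S-1-\varepsilon(S-2+\varepsilon)$ by \eqref{rel}. From $G^2\leq G$ we get $|\zeta|^2\leq1-G_{11}=\varepsilon-K_{11}$. Since $6\langle\zeta,\eta\rangle-5|\eta|^2\leq\frac95|\zeta|^2$, it follows that
\[
|\eta|^2+3\langle K,L\rangle\leq3K_{11}+\tfrac95|\zeta|^2+3\langle K',Y\rangle\leq3\varepsilon+3\langle K',Y\rangle .
\]
Applying \eqref{ddvv} to $C_2,\dots,C_m$ gives
\[
F(C)\leq2\Gamma(C_1)+y^2=2\Gamma(C_1)+e(Y)+\tfrac12\big(y^2+\|Y\|^2\big).
\]
Combining these facts with Lemma \ref{split} and \eqref{phi}, we obtain
\begin{equation}\label{s1}
\begin{split}
\Phi-F\geq{}&\kappa y-3\langle K',Y\rangle-\tfrac12\big(y^2+\|Y\|^2\big)-\varepsilon(S+1+\varepsilon)\\
&+2\big[\mu-\Tr W(aI-C_1)^2\big]-2\big[\Gamma(C_1)+\Tr WP'\big].
\end{split}
\end{equation}

\medskip
\noindent\underline{Step 2}: \emph{the first bracket in \eqref{s1}.} Let $f(s)=s/(\mu-s)$ and $D=C_1+af(W)$. Completing the square and using $\alpha+\beta+\varepsilon=1$, we find
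\[
\mu-\Tr W(aI-C_1)^2=\mu\varepsilon+\alpha\mu\big(1-\Tr f(W)\big)+\Tr(\mu I-W)D^2 .
\]
By \eqref{mu}, $\Tr f(G)=f(1)+1$. Let $X$ be the $m\times2m$ matrix $(K^{1/2},L^{1/2})$. Then $XX^t=G$, and $X^tX$ has the diagonal blocks $K$ and $L$. Since $f$ is convex on $[0,1]$ and $f(0)=0$, this gives Rotfel'd's inequality $\Tr f(G)\geq\Tr f(K)+\Tr f(L)$. By convexity again,
\[
\Tr f(L)\geq\sum_rf(L_{rr})\geq f(1)-\varepsilon f'(1)+\frac y\mu .
\]
As $\Tr f(K)=\Tr f(W)$, we conclude that $1-\Tr f(W)\geq y/\mu-\varepsilon f'(1)$. Finally $\mu f'(1)=\mu^2/(\mu-1)^2<\frac32$, so
\begin{equation}\label{s2}
\mu-\Tr W(aI-C_1)^2\geq\alpha y+\varepsilon\big(\mu-\tfrac32\alpha\big)+(\mu-1)\|D\|^2 .
\end{equation}

\medskip
\noindent\underline{Step 3}: \emph{the second bracket in \eqref{s1}.} Work in a basis where $W=\diag(w_i)$, with $0\leq w_i\leq1$. Since $0<f'<\frac14$ on $[0,1]$,
\[
\big(f(w_i)-f(w_j)\big)^2\leq\tfrac1{16}(w_i-w_j)^2\leq\tfrac1{16}(2-w_i-w_j).
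\]
Multiplying by $(C_r)_{ij}^2$ and summing over $i,j$ and $r\geq2$, we get $\Gamma(f(W))\leq\frac18(y-\Tr WP')$. Since $Y\leq I$, Lemma \ref{row} gives $\Gamma(D)\leq(y+1)\|D\|^2$. The form $\Gamma$ is positive semidefinite and $C_1=D-af(W)$, so $\Gamma(C_1)\leq8\alpha\Gamma(f(W))+\frac87\Gamma(D)$. Therefore
\begin{equation}\label{s3}
\Gamma(C_1)+\Tr WP'\leq y+\tfrac87(y+1)\|D\|^2 .
\end{equation}
By \eqref{ybound}, $\frac87(y+1)<\frac17(2S+16)<S-2$. Hence
\[
\ell:=\mu-1-\tfrac87(y+1)>0.
\]

\medskip
\noindent\underline{Step 4}: \emph{conclusion.} Insert \eqref{s2} and \eqref{s3} into \eqref{s1}. The coefficient of $\varepsilon$ is
\[
2\mu-S-1-\varepsilon-3\alpha\geq2\mu-S-4>1.
\]
Put $\Theta=y-\langle K',Y\rangle$. Using $\kappa+2\alpha=2p$, we get
\begin{equation}\label{s4}
\Phi-F\geq(2p-5)y+3\Theta-\tfrac12\big(y^2+\|Y\|^2\big)+\varepsilon+2\ell\|D\|^2 .
\end{equation}
Since $K'+Y\leq I$, we have $\Theta\geq\|Y\|^2$. Next, choose a basis in which $Y=\diag(y_r)$, and let $k_r$ be the diagonal entries of $K'$. From $k_r\geq0$ and $k_r+y_r\leq1$ we get $y_r\leq(1-k_r)(k_r+y_r)$. The Cauchy--Schwarz inequality now gives
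\[
y^2\leq\sum_ry_r(1-k_r)\cdot\sum_r(k_r+y_r)\leq\Theta\,(S-1+\varepsilon).
\]
Together with \eqref{ybound}, this yields
\[
\Theta\geq\frac{y^2}{S-1}-\frac{\varepsilon y^2}{(S-1)^2}\geq\frac{y^2}{S-1}-\frac\varepsilon4 .
\]
In \eqref{s4} we have $3\Theta-\frac12\|Y\|^2\geq\frac52\Theta$ and $2p>\frac34S$. Using \eqref{ybound} once more, we arrive at
\begin{align*}
\Phi-F&\geq y\Big(\frac34S-5-\frac{S-6}{2(S-1)}\,y\Big)+\frac38\varepsilon+2\ell\|D\|^2\\
&\geq\frac{25S-174}{48}\,y+\frac38\varepsilon+2\ell\|D\|^2 .
\end{align*}
Since $S\geq7$, all three coefficients are positive. This proves \eqref{sharp}.

\medskip
We turn to the equality case. Stars give equality by the Example. Conversely, let $F=\Phi$, and assume first that $x_1=x_2=1$. Then $p>\frac38S$, and $y$, $\varepsilon$ and $D$ vanish. Hence $C_r=0$ for $r\geq2$, $b_1=0$ and $G=\diag(1,K')$. After a rotation of $B_2,\dots,B_m$, the vectors $b_r$ are orthogonal with $2|b_r|^2=x_r$. After a conjugation fixing $e_1$, we have $B_r=\sqrt{x_r/2}\,(E_{1r}+E_{r1})$ whenever $r\geq2$ and $x_r>0$. Then $W$ is diagonal, and the relations $C_1=-af(W)$ and $\|B_1\|=1$ show that the family is the star.

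If $x_1>x_2=1$, equality holds in \eqref{red}, and $(A,B_2,\dots,B_m)$ is equivalent to the star $(B_1^*,\dots,B_m^*)$ with spectrum $(1,1,x_3,\dots,x_m)$. After a conjugation, $A=\sum_ru_rB_r^*$, where $u$ is a unit vector supported on the indices $r$ with $\|B_r^*\|=1$. Each commutator $[B_r^*,B_s^*]$ is a multiple of $E_{rs}-E_{sr}$. Hence
\[
\mu=\sum_s\|[A,B_s^*]\|^2=\sum_ru_r^2\sum_s\|[B_r^*,B_s^*]\|^2 .
\]
The inner sum equals $\mu$ for $r=1$. For the other indices in the support of $u$, it is at most $2+\frac12(\sigma-1)<\mu$. So $A=\pm B_1^*$, and $B$ is equivalent to the star with spectrum $x$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{flat}.}
If all $x_r$ equal $1$, then $\mu=m$ and $\Phi=\Phi_m$. This gives (1). In (2) we have $\sigma\geq6x_1\geq6x_2$, so Theorem \ref{main} applies, and
\[
\Phi\leq2x_1(\sigma+x_2)+\tfrac12(\sigma^2-x_2^2)=\tfrac12S^2+x_1S-\tfrac12(x_1-x_2)(3x_1-x_2).
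\]
For the optimality, fix $S\geq7$ and take the stars with $x_1=1$ and $x_2=\dots=x_m=(S-1)/(m-1)$. As $m\to\infty$, $F$ tends to $\frac12S^2+S-\frac32$. Now let $S\to\infty$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{all}.}
Assume $x_1=x_2=1$. Discard the zero matrices and write $B_r=\sqrt{x_r}\,Q_r$ with $Q_r$ orthonormal. Choose a random set $J$ of indices by including each $r$ independently with probability $x_r$. Then $J$ contains $1$ and $2$, and $F(B)$ is the expectation of $F\big((Q_r)_{r\in J}\big)$.

We apply \eqref{ddvv} if $|J|=2$, Lemma \ref{small} if $3\leq|J|\leq6$, and Corollary \ref{flat}(1) if $|J|\geq7$. In all cases
\[
F\big((Q_r)_{r\in J}\big)\leq\binom{|J|}2+|J|+1+\min\{|J|-2,2\}.
\]
Taking expectations gives
\[
F(B)\leq e(G)+S+1+\min\{\tau,2\},
\]
which is \eqref{univ} for $x_1=x_2=1$. By \eqref{phi}, the right side exceeds $\Phi$ by at most $2(S-\mu)+2<4$. The general case of both bounds follows from \eqref{red}.

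The right side of \eqref{univ} is at most
\[
4x_1x_2+2(x_1+x_2)\tau+\tfrac12\tau^2=S^2-(x_1-x_2)^2-\tfrac12\tau^2,
\]
which proves \eqref{rem}. Stars with $m=2$ give equality in \eqref{rem} for all $x_1\geq x_2$. For orthonormal stars, $(S^2-F)/\tau^2=(m+1)/(2m-4)$, which tends to $\frac12$. So both constants are optimal. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{geom}.}
We may assume $S>0$. In case (1), Corollary \ref{flat}(2) gives $F\leq(\frac12+\theta)S^2$. In case (2), rotate so that $B_r=0$ for $r>d$. Corollary \ref{flat}(1) then gives $F\leq\Phi_dS^2/d^2$, with equality exactly for the families equivalent to a star. The assertions follow from \eqref{geo}. \qed

\begin{thebibliography}{DDVV}

\bibitem[DDVV]{DDVV} P. J. De Smet, F. Dillen, L. Verstraelen and L. Vrancken, \emph{A pointwise inequality in submanifold theory}, Arch. Math. (Brno) {\bf 35} (1999), 115--128.

\bibitem[DFV]{DFV} F. Dillen, J. Fastenakels and J. Van der Veken, \emph{Remarks on an inequality involving the normal scalar curvature}, arXiv:math/0610721.

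\bibitem[GLTZ]{GLTZ} J. Q. Ge, F. G. Li, Z. Z. Tang and Y. Zhou, \emph{A survey on the DDVV-type inequalities}, arXiv:2402.01085.

\bibitem[GT]{GT} J. Q. Ge and Z. Z. Tang, \emph{A proof of the DDVV conjecture and its equality case}, Pacific J. Math. {\bf 237} (2008), 87--95.

\bibitem[Le]{Le} L. Lei, \emph{Rigidity of minimal submanifolds in spheres of higher codimension}, arXiv:2609.04393.

\bibitem[LL]{LL} A.-M. Li and J.-M. Li, \emph{An intrinsic rigidity theorem for minimal submanifolds in a sphere}, Arch. Math. (Basel) {\bf 58} (1992), 582--594.

\bibitem[LY]{LY} H. Liu and L. Yang, \emph{An optimal pinching theorem on compact minimal submanifolds in the Euclidean spheres via eigenvalues of fundamental matrices}, arXiv:2609.26309.

\bibitem[Lu]{Lu} Z. Lu, \emph{Normal scalar curvature conjecture and its applications}, J. Funct. Anal. {\bf 261} (2011), 1284--1308.

\end{thebibliography}

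\end{document}
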